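\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem*{stand}{Standing Hypotheses}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title[Synchronization from blurred-in-time observations]
{A short proof of synchronization for the surface quasi-geostrophic equation with blurred-in-time measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

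\begin{document}

\begin{abstract}
Jolly, Martinez, Olson and Titi proved that a solution of the subcritical surface quasi-geostrophic equation can be recovered exponentially fast by nudging toward coarse observations that have been averaged over a short time window. We give a short proof of their theorem. It rests on one energy inequality for the error in $H^{-1/2}$, integrated in time against an exponential weight. It requires no separate a priori bounds for the approximating solution and no non-local Gronwall inequality, and it uses only one quantitative property of the interpolant. The range of the nudging parameter is the same as in the original theorem, and the condition on the time window is weaker.
\end{abstract}

\maketitle

\section{Introduction}

The surface quasi-geostrophic (SQG) equation describes the transport of temperature along the boundary of a rapidly rotating, stratified fluid. On the torus $\T^2=[-\pi,\pi]^2$, with dissipation and forcing, it reads
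\begin{equation}\label{sqg}
\partial_t\theta+\kappa\Lambda^\gamma\theta+u\cdot\nabla\theta=f,\qquad u=\Ri^\perp\theta .
\end{equation}
Here $\kappa>0$, $\Lambda=(-\Delta)^{1/2}$, $\Ri=(R_1,R_2)=-\nabla\Lambda^{-1}$ and $\Ri^\perp=(-R_2,R_1)$. Its mathematical study goes back to Constantin, Majda and Tabak \cite{cmt}. We consider the subcritical range $1<\gamma<2$, where solutions are globally regular \cite{cw,resnick} and there is a global attractor \cite{ju}.

Data assimilation seeks to reconstruct a solution from partial observations of it. In the method of Azouani, Olson and Titi \cite{aot}, a second copy of the model is driven toward the observations by a feedback term. Jolly, Martinez and Titi \cite{jmt} analyzed this method for \eqref{sqg} with instantaneous observations. For the Navier--Stokes equations, observations at discrete times, which produce a delay in the feedback, were treated by Foias, Mondaini and Titi \cite{fmt} and by Celik and Olson \cite{co}.

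To model instruments with a finite response time, Jolly, Martinez, Olson and Titi \cite{jmot} introduced the system
\begin{equation}\label{da}
\begin{cases}
\partial_t\eta+\kappa\Lambda^\gamma\eta+v\cdot\nabla\eta=f-\mu J_h^\delta(\eta-\theta),\qquad v=\Ri^\perp\eta,\\
\eta(t)=g(t)\quad\text{for }t\in(-2\delta,0].
\end{cases}
\end{equation}
The operator $J_h^\delta$ combines a spatial interpolant of resolution $h$ with an average over the times $[t-2\delta,t-\delta]$. The parameter $\mu>0$ is the strength of the feedback, and $g$ is an initial guess. They proved two theorems:
\begin{enumerate}
\item the system \eqref{da} is globally well posed (Theorem \ref{thm1} below);
\item for suitable $\mu$ and small $h$ and $\delta$, the error $\zeta=\eta-\theta$ decays exponentially in $L^2$ (Theorem \ref{thm2} below).
\end{enumerate}
The second is the main result, and we know of no proof of it other than the original one. That proof first bounds $\eta$ uniformly in $L^2$, by an induction over time windows based on a non-local Gronwall inequality. It then bounds $\eta$ in $L^p$ and in $H^\sigma$, runs a second induction to obtain decay of $\zeta$ in $H^{-1/2}$, and interpolates. Along the way it uses a family of bounds for the interpolant between Sobolev spaces of positive and negative order.

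We show that all of these steps can be replaced by a direct estimate of $\zeta$. There are three points. First, in a time-integrated norm with weight $e^{\mu t}$, a short delay is a bounded operator, so no induction is needed. Second, the blur has to be compared with $\partial_t\zeta$ only at frequencies below $1/h$. There the symmetry of the nonlinearity lets us use a negative norm of $\zeta$, which is already being estimated, in place of an a priori bound on $\eta$. Third, the same inequality bounds $\int_0^\infty e^{\mu t}\nm{\zeta}{L^2}^2\,dt$, and this gives decay in $L^2$ with no loss of rate.

The individual tools are known. The cancellation that makes $H^{-1/2}$ the natural norm is due to Resnick \cite{resnick}; see also \cite{cw}. It was applied to nudging in \cite{jmt,jmot}. The symmetrized form of the nonlinearity underlies the theory of weak solutions of Resnick and of Marchand \cite{marchand}. Solving the delayed equation one window at a time, and estimating the delay through the time derivative, are both done in \cite{fmt,jmot}. Treating a delay as a perturbation of small gain in a time-integrated norm is standard in control theory \cite{fridman}. Improving the norm of convergence by a further estimate on the error is also a familiar step; see \cite{gantumur} for a recent instance. Our contribution is the way these are combined.

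Section \ref{sec:prelim} fixes the setting and Section \ref{sec:state} states the theorems, which are proved in Sections \ref{sec:apriori} and \ref{sec:sync}. No result proved in \cite{jmot} is used. Numbered references to that paper follow its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}
For $s\in\R$, let $V_s$ be the space of real, mean-zero distributions $\phi=\sum_{k\in\Z^2\setminus\{0\}}\hat\phi(k)e^{ik\cdot x}$ on $\T^2$ for which
\[
\nm{\phi}{H^s}^2:=4\pi^2\sum_{k\neq0}|k|^{2s}|\hat\phi(k)|^2<\infty .
\]
These norms are nondecreasing in $s$, and $\nm{\cdot}{H^0}=\nm{\cdot}{L^2}$. We write $\ip{\cdot}{\cdot}$ for the $L^2$ inner product. We use the Sobolev embedding $V_s\subset L^{2/(1-s)}$ for $0\le s<1$. For $s>1$, elements of $V_s$ have summable Fourier coefficients and so are bounded.

From now on $\gamma$, $\sigma$ and $p$ are as in (H1)--(H3) of Section \ref{sec:state}. In particular, $p>2$, $V_\sigma\subset L^p$ and $\sigma+\gamma/2>1$.

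\subsection{General interpolant observables}
Let $J_h:V_0\to V_0$ be linear. We require that
\begin{equation}\label{J1}
\nm{\phi-J_h\phi}{H^{-1}}\le c_Jh\nm{\phi}{L^2},\qquad \phi\in V_0,
\end{equation}
with $c_J$ independent of $h$, and that
\begin{equation}\label{J2}
J_h:V_0\to V_{\sigma-\gamma/2}\cap L^p\quad\text{is bounded}.
\end{equation}
No restriction is placed on the size of the bound in \eqref{J2}. Since $p>2$, the norm $\|J_h\|$ of $J_h$ on $V_0$ is finite.

\begin{rmk}\label{rmk:J}
Every interpolant admitted in \cite{jmot} has these properties. Indeed, \eqref{J1} is the case $\beta=1$ of hypothesis (2.10) there, and \eqref{J2} follows from hypotheses (2.9) and (2.12). Preservation of zero mean is understood there as well, since $\eta$ is to have zero mean. Note that \eqref{J2} is automatic for a bounded operator of finite rank with smooth range.
\end{rmk}

\subsection{Time-averaged interpolant observables}
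For a time-dependent function $\phi$, set
\begin{equation}\label{avg}
\bar\phi(t):=\frac1\delta\int_\delta^{2\delta}\phi(t-r)\,dr,\qquad J_h^\delta\phi:=J_h\bar\phi .
\end{equation}

\subsection{Calculus inequalities}
Write $B(\phi,\chi):=\Ri^\perp\phi\cdot\nabla\chi$. With $j^\perp=(-j_2,j_1)$, its Fourier coefficients are
\begin{equation}\label{Bhat}
\widehat{B(\phi,\chi)}(k)=\sum_{j+l=k}\frac{j^\perp\cdot l}{|j|}\,\hat\phi(j)\hat\chi(l).
\end{equation}
Since $\Ri^\perp\phi$ is divergence free, $\ip{B(\phi,\chi)}{\omega}=-\ip{B(\phi,\omega)}{\chi}$ for $\phi,\chi,\omega\in V_{\sigma+\gamma/2}$.

We use the boundedness of the Riesz transforms on $L^q$ for $1<q<\infty$. Only when $p=\infty$, we also use the classical bounds
\begin{equation}\label{bmo}
\nm{R_i\phi}{BMO}\le C\nm{\phi}{L^\infty},\qquad
\nm{bR_i\phi-R_i(b\phi)}{L^2}\le C\nm{b}{BMO}\nm{\phi}{L^2};
\end{equation}
see \cite[Chapter IV]{stein} and \cite{crw}, respectively. They pass from $\R^2$ to $\T^2$ because the periodic and planar kernels differ by a smooth function on a neighborhood of $[-\pi,\pi]^2$.

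\begin{lem}\label{lem:N}
Let $\theta,\eta\in V_{\sigma+\gamma/2}$, $\zeta=\eta-\theta$ and $\Nl=B(\eta,\eta)-B(\theta,\theta)$. Put $s=\min\{\sigma,1\}$. There is a constant $C_1$, depending only on $p$ and $s$, such that
\begin{align}
|\ip{\Nl}{\Lambda^{-1}\zeta}|&\le C_1\nm{\theta}{L^p}\nm{\zeta}{H^{1/p}}^2,\label{N1}\\
|\widehat\Nl(k)|&\le |k|^2\nm{\eta+\theta}{H^{-1}}\nm{\zeta}{L^2},\label{N2}\\
|\ip{\Nl}{\zeta}|&\le C_1\nm{\theta}{H^s}\nm{\zeta}{H^{1-s/2}}^2.\label{N3}
\end{align}
\end{lem}

\begin{proof}
For \eqref{N1}, write $\Nl=B(\zeta,\eta)+B(\theta,\zeta)$ and $u=\Ri^\perp\theta$. Integration by parts gives
\[
\ip{\Nl}{\Lambda^{-1}\zeta}=\int\eta\,\Ri^\perp\zeta\cdot\Ri\zeta\,dx+\int\zeta\,u\cdot\Ri\zeta\,dx=\int\zeta\,u\cdot\Ri\zeta\,dx .
\]
If $p<\infty$, apply H\"older's inequality and $V_{1/p}\subset L^{2p/(p-1)}$. If $p=\infty$, the skew-adjointness of $R_i$ shows that the last integral equals $\frac12\sum_i\ip{u_iR_i\zeta-R_i(u_i\zeta)}{\zeta}$, and \eqref{bmo} applies.

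For \eqref{N2}, write $2\Nl=B(\phi,\zeta)+B(\zeta,\phi)$ with $\phi=\eta+\theta$. By \eqref{Bhat},
\[
2\widehat\Nl(k)=\sum_{j+l=k}(j^\perp\cdot l)\Big(\frac1{|j|}-\frac1{|l|}\Big)\hat\phi(j)\hat\zeta(l).
\]
We have $|j^\perp\cdot l|=|k^\perp\cdot l|\le|k||l|$ and $\big||j|-|l|\big|\le|k|$. So the multiplier is at most $|k|^2/|j|$ in modulus, and the Cauchy--Schwarz inequality gives \eqref{N2}.

For \eqref{N3}, write $\Nl=B(\eta,\zeta)+B(\zeta,\theta)$. The first term is orthogonal to $\zeta$. Let $\zeta_*$ and $\theta_*$ have Fourier coefficients $|\hat\zeta|$ and $|\hat\theta|$. If $j+l+k=0$, then $|l|\le|l|^s(|j|^{1-s}+|k|^{1-s})$. Hence, by \eqref{Bhat},
\[
|\ip{B(\zeta,\theta)}{\zeta}|\le2\int(\Lambda^s\theta_*)(\Lambda^{1-s}\zeta_*)\,\zeta_*\,dx
\le2\nm{\theta}{H^s}\nm{\Lambda^{1-s}\zeta_*}{L^{4/(2-s)}}\nm{\zeta_*}{L^{4/s}} .
\]
By the Sobolev embedding, each of the last two factors is at most $C\nm{\zeta}{H^{1-s/2}}$.
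\end{proof}

\subsection{Well-posedness of the SQG equation}
A \emph{strong solution} on $[0,T]$ is a distributional solution in $L^\infty(0,T;V_\sigma)\cap L^2(0,T;V_{\sigma+\gamma/2})$. We take the following standard facts about \eqref{sqg} from Resnick \cite{resnick}, Constantin and Wu \cite{cw} and Ju \cite{ju}. They are also the starting point of \cite{jmot}; see Section 2.5 there.

\begin{prop}\label{prop:sqg}
Assume (H1)--(H3), and let $\theta_0\in V_\sigma$.
\begin{enumerate}[(i)]
\item If $f\in L^2(0,T;V_{\sigma-\gamma/2})\cap L^1(0,T;L^p)$, then \eqref{sqg} has a unique strong solution on $[0,T]$ with $\theta(0)=\theta_0$.
\item If $f\in V_{\sigma-\gamma/2}\cap L^p$ is independent of time, then $\sup_{t\ge0}\nm{\theta(t)}{H^\sigma}$ is finite, uniformly for $\theta_0$ in bounded subsets of $V_\sigma$.
\end{enumerate}
\end{prop}

Because $\sigma+\gamma/2>1$, a strong solution satisfies $B(\theta,\theta)\in L^1(0,T;L^2)$. Its Fourier coefficients are therefore absolutely continuous in time, and $\theta(t)\in V_\sigma$ for every $t$. The energy identities used below follow by writing them for each Fourier mode and summing. In particular, the squared norms in those identities are absolutely continuous.

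\section{Standing hypotheses and statements of main theorems}\label{sec:state}

\begin{stand}
The parameters and data satisfy:
\begin{enumerate}[(H1)]
\item $1<\gamma<2$;
\item $2-\gamma<\sigma\le\gamma$;
\item $1\le p\le\infty$ and $1-\sigma<2/p<\gamma-1$;
\item $f\in V_{\sigma-\gamma/2}\cap L^p$ does not depend on time;
\item $\theta$ is the strong solution of \eqref{sqg} for $t\ge-2\delta$, and $\theta(-2\delta)$ lies in a fixed bounded subset of $V_\sigma$, such as an absorbing ball;
\item $g\in C((-2\delta,0];V_\sigma)\cap L^2(-2\delta,0;V_0)$;
\item $0<h<\pi/4$, and $J_h$ satisfies \eqref{J1} and \eqref{J2}.
\end{enumerate}
\end{stand}

These are implied by the hypotheses of \cite{jmot}; see Remark \ref{rmk:J}. Define
\[
\Theta_X:=\sup_{t>-2\delta}\nm{\theta(t)}{X}\quad(X=L^2,\ L^p,\ H^\sigma),\qquad
\Gamma_{L^2}:=\sup_{-2\delta<t\le0}\nm{g(t)}{L^2}.
\]
By Proposition \ref{prop:sqg}(ii), the numbers $\Theta_X$ are bounded independently of $\delta$. As in \cite{jmot}, the admissible size of $\delta$ will depend on a bound for $\Gamma_{L^2}$.

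\begin{thm}\label{thm1}
Under the Standing Hypotheses, for every $\mu,\delta,T>0$ the system \eqref{da} has a unique strong solution $\eta$ on $[0,T]$ with $\eta(0)=g(0)$.
\end{thm}

\begin{thm}\label{thm2}
There are constants $c_0,c_0'>0$, depending only on $\gamma,\sigma,p$ and $c_J$, with the following property. Assume the Standing Hypotheses, and let $G>0$ satisfy $\Gamma_{L^2}+\Theta_{L^2}\le G$. If
\begin{equation}\label{mu}
\frac1{c_0'}\Big(\frac{\Theta_{L^p}}\kappa\Big)^{\gamma/(\gamma-1-2/p)}\le\frac\mu\kappa\le\frac1{c_0}h^{-\gamma}
\end{equation}
and
\begin{equation}\label{delta}
\delta\le\min\Big\{\frac{h^{1+\gamma}}\kappa,\ \frac{h^3}G\Big\},
\end{equation}
then
\begin{equation}\label{decay}
\nm{\eta(t)-\theta(t)}{L^2}^2\le C_*G^2e^{-\mu t},\qquad t\ge0 .
\end{equation}
The constant $C_*$ depends only on $\gamma,\sigma,p,\kappa,\mu,\Theta_{H^\sigma}$ and $\|J_h\|$.
\end{thm}

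\begin{rmk}
Theorem 2 of \cite{jmot} asserts, under \eqref{mu} and for small $\delta$, the bound $O(e^{-\lambda_0\mu(t-2\delta)})$ for some $\lambda_0\in(0,1)$. Estimate \eqref{decay} gives this for every $\lambda_0\le1$.

Condition \eqref{delta} also covers the explicit range of $\delta$ in that paper. One of the requirements in \cite[(4.7)]{jmot} is
\[
\delta\le\frac1{2\pi c_1}\,\frac{h^{1+\gamma}}{\kappa+h^{\gamma-2}}\,\frac R{1+M^2+R^2},
\]
where $c_1$ is a large constant and $M$ dominates a constant multiple of $\Gamma_{L^2}+\Theta_{L^2}$. The last fraction is at most $\min\{1,1/M\}$. So for large $c_1$ this requirement alone implies \eqref{delta}.
\end{rmk}

Below, $C$ denotes a constant that depends only on $\gamma,\sigma,p$ and $c_J$ and may vary between occurrences.

\section{A priori estimates}\label{sec:apriori}

\subsection{Initial value problem and proof of Theorem \ref{thm1}}
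We follow the argument of \cite{jmot}. Suppose that $\eta$ has been determined up to time $n\delta$ for some integer $n\ge0$, with $\eta(n\delta)\in V_\sigma$. For $n=0$ this holds by (H6). For $t\in[n\delta,(n+1)\delta]$, the average $\bar\eta(t)$ involves only times up to $n\delta$, so it is a known, bounded function with values in $V_0$. By \eqref{J2}, the force $f-\mu J_h(\bar\eta-\bar\theta)$ is bounded in $V_{\sigma-\gamma/2}\cap L^p$ on this interval. Proposition \ref{prop:sqg}(i) then extends $\eta$ uniquely to time $(n+1)\delta$, and induction on $n$ completes the proof. \qed

\subsection{Control of temporal oscillations}
With $\Nl$ as in Lemma \ref{lem:N}, the error $\zeta=\eta-\theta$ satisfies
\begin{equation}\label{err}
\partial_t\zeta+\kappa\Lambda^\gamma\zeta+\Nl=-\mu J_h\bar\zeta=-\mu\zeta-\mu E,\qquad E:=J_h\bar\zeta-\zeta,
\end{equation}
for $t>0$. Thus $E$ measures how far the feedback is from pure damping.

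In this subsection we assume \eqref{delta} and $\mu/\kappa\le h^{-\gamma}$, with $G$ as in Theorem \ref{thm2}. Then $\nm{\zeta(t)}{L^2}\le G$ for $-2\delta<t\le0$, and
\begin{equation}\label{mudelta}
\mu\delta\le h<1 .
\end{equation}
Given $T>0$, define
\[
[\phi]_a^2:=\int_0^Te^{\mu t}\nm{\phi(t)}{H^a}^2\,dt,\qquad Z^2:=[\zeta]_0^2+2\delta G^2 .
\]
Since $e^{2\mu\delta}<9$, a change of variables gives
\begin{equation}\label{shift}
[\phi(\cdot-r)]_a^2\le9\int_{-2\delta}^Te^{\mu t}\nm{\phi(t)}{H^a}^2\,dt,\qquad0\le r\le2\delta .
\end{equation}
Taking $\phi=\zeta$ and averaging over $r$ by Minkowski's inequality, we obtain
\begin{equation}\label{bar}
[\bar\zeta]_0\le3Z .
\end{equation}

\begin{lem}\label{lem:E}
There is a constant $C_2\ge1$, depending only on $c_J$, such that if $\nm{\zeta(t)}{H^{-1/2}}\le2G$ on $[0,T]$, then
\[
[E]_{-1}^2\le C_2\big(h^2[\zeta]_0^2+\delta G^2\big).
\]
\end{lem}

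\begin{proof}
Let $P$ be the projection onto the Fourier modes with $0<|k|\le1/h$, and split
\[
E=(J_h\bar\zeta-\bar\zeta)+(I-P)(\bar\zeta-\zeta)+P(\bar\zeta-\zeta).
\]
We have $\nm{(I-P)\phi}{H^{-1}}\le h\nm{\phi}{L^2}$. Together with \eqref{J1} and \eqref{bar}, this bounds the first two terms by $(3c_J+4)hZ$ in the norm $[\,\cdot\,]_{-1}$.

For the third term, let $W(t)=P\partial_t\zeta(t)$ for $t>0$ and $W(t)=0$ for $t\le0$. On $[0,T]$ we have $\nm{\eta+\theta}{H^{-1}}\le\nm{\zeta}{H^{-1/2}}+2\Theta_{L^2}\le4G$. Since $P$ retains at most $9h^{-2}$ modes, \eqref{N2} gives $\nm{P\Nl}{H^{-1}}\le Ch^{-2}G\nm{\zeta}{L^2}$. Therefore \eqref{err} and \eqref{J1} yield
\[
\nm{W}{H^{-1}}\le\big(\kappa h^{1-\gamma}+Ch^{-2}G\big)\nm{\zeta}{L^2}+(1+c_J)\mu\nm{\bar\zeta}{L^2}.
\]
By \eqref{delta} and \eqref{mudelta}, each of $\delta\kappa h^{1-\gamma}$, $\delta h^{-2}G$ and $\delta\mu$ is at most $h$. Hence
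\[
\delta[W]_{-1}\le ChZ .
\]
For $0<t<T$ and $0\le r\le2\delta$,
\[
P\zeta(t)-P\zeta(t-r)=\int_0^rW(t-\tau)\,d\tau+\mathbf 1_{\{t<r\}}P\big(\zeta(0)-\zeta(t-r)\big).
\]
The last term has $H^{-1}$ norm at most $2G$ and vanishes for $t\ge2\delta$. Applying Minkowski's inequality and \eqref{shift} to the integral, we find
\[
[P\zeta-P\zeta(\cdot-r)]_{-1}\le6\delta[W]_{-1}+6(2\delta)^{1/2}G .
\]
Averaging over $r\in[\delta,2\delta]$ gives the same bound for $[P(\bar\zeta-\zeta)]_{-1}$. Altogether $[E]_{-1}\le C(hZ+\delta^{1/2}G)$. The claim follows from the definition of $Z$, since $h<1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:sync}

Let $N:=(\mu/\kappa)^{1/\gamma}$ be the frequency at which dissipation and nudging balance. We choose
\[
c_0:=(32C_2)^{\gamma/2},\qquad c_0':=(4C_1)^{-\gamma/(\gamma-1-2/p)} .
\]
Since $\mu=\kappa N^\gamma$, condition \eqref{mu} is equivalent to the two inequalities
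\begin{equation}\label{muN}
C_1\Theta_{L^p}\frac{N^{1+2/p}}\mu\le\frac14,\qquad4C_2(hN)^2\le\frac18 .
\end{equation}
As $c_0\ge1$, the estimates of the previous section apply.

\subsection{Synchronization}

\begin{prop}\label{prop:sync}
Under the hypotheses of Theorem \ref{thm2}, for every $T>0$,
\begin{equation}\label{weak}
e^{\mu T}\nm{\zeta(T)}{H^{-1/2}}^2+\frac\mu{8N}\int_0^Te^{\mu t}\nm{\zeta(t)}{L^2}^2\,dt\le2G^2 .
\end{equation}
\end{prop}

\begin{proof}
Set
\[
X:=\nm{\zeta}{H^{-1/2}}^2,\qquad\D:=\kappa\nm{\zeta}{H^{(\gamma-1)/2}}^2+\mu X .
\]
For $0\le a\le\gamma$ we have $(|k|/N)^a\le1+(|k|/N)^\gamma=(\mu+\kappa|k|^\gamma)/\mu$. Multiplying by $|k|^{-1}|\hat\zeta(k)|^2$ and summing, with $a=1$ and with $a=1+2/p$, gives
\begin{equation}\label{interp}
\mu\nm{\zeta}{L^2}^2\le N\D,\qquad\mu\nm{\zeta}{H^{1/p}}^2\le N^{1+2/p}\D .
\end{equation}
Now pair \eqref{err} with $2\Lambda^{-1}\zeta$. By \eqref{N1}, \eqref{interp}, the first inequality in \eqref{muN} and Young's inequality,
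\begin{align*}
\frac{dX}{dt}+2\D
&\le2C_1\Theta_{L^p}\nm{\zeta}{H^{1/p}}^2+2\mu\nm{E}{H^{-1}}\nm{\zeta}{L^2}\\
&\le\frac12\D+\frac\mu{4N}\nm{\zeta}{L^2}^2+4\mu N\nm{E}{H^{-1}}^2 .
\end{align*}
Also $\frac32\D\ge\mu X+\frac\mu{2N}\nm{\zeta}{L^2}^2$ by \eqref{interp}. Multiplying by $e^{\mu t}$, integrating and using $X(0)\le G^2$, we arrive at
\begin{equation}\label{energy}
e^{\mu T}X(T)+\frac\mu{4N}[\zeta]_0^2\le G^2+4\mu N[E]_{-1}^2 .
\end{equation}

Suppose that $X\le4G^2$ on $[0,T]$, so that Lemma \ref{lem:E} applies. By \eqref{delta} and $hN\le1$, we have $\mu N\delta\le(hN)^{1+\gamma}\le(hN)^2$. The second inequality in \eqref{muN} then gives
\[
4\mu N[E]_{-1}^2\le4C_2(hN)^2\Big(\frac\mu N[\zeta]_0^2+G^2\Big)\le\frac\mu{8N}[\zeta]_0^2+\frac18G^2 .
\]
Inserting this in \eqref{energy} proves \eqref{weak} for such $T$.

Finally, $X$ is continuous and $X(0)\le G^2$. If there were a first time $T$ with $X(T)=4G^2$, then \eqref{weak} would hold at that time and give $X(T)\le2G^2$, a contradiction. Hence $X<4G^2$ at all times, and \eqref{weak} holds for every $T$.
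\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $s=\min\{\sigma,1\}$. By (H1) and (H2) we have $2-s<\gamma$, so
\[
K:=\sup_{x\ge0}\big(C_1\Theta_{H^\sigma}x^{2-s}-\kappa x^\gamma\big)<\infty .
\]
Estimate \eqref{N3} therefore gives $|\ip{\Nl}{\zeta}|\le\kappa\nm{\zeta}{H^{\gamma/2}}^2+K\nm{\zeta}{L^2}^2$. Pairing \eqref{err} with $2\zeta$, we obtain
\[
\frac d{dt}\nm{\zeta}{L^2}^2\le2K\nm{\zeta}{L^2}^2+2\mu\|J_h\|\,\nm{\bar\zeta}{L^2}\nm{\zeta}{L^2}.
\]
Multiply by $e^{\mu t}$ and integrate over $[0,T]$. By the Cauchy--Schwarz inequality and \eqref{bar},
\[
e^{\mu T}\nm{\zeta(T)}{L^2}^2\le G^2+\big(\mu+2K+6\mu\|J_h\|\big)Z^2 .
\]
By \eqref{weak} and \eqref{mudelta}, $\mu Z^2\le(16N+2)G^2$ for every $T$. This proves \eqref{decay} with
\[
C_*=1+\big(1+2K/\mu+6\|J_h\|\big)(16N+2). \eqno\qed
\]

\subsection{Concluding remarks}
The proof of Theorem \ref{thm2} uses only that $\bar\zeta$ is an average of the translates $\zeta(\cdot-r)$ with $0\le r\le2\delta$. Hence \eqref{decay} remains true, for any global strong solution, when the average in \eqref{avg} is taken with respect to an arbitrary probability measure on $[0,2\delta]$. This includes a pure delay. It also includes the average over $[t-\delta,t]$, which \cite[Remark 2.5]{jmot} identifies as the natural causal choice. We used the gap between the window and the present time only to construct the solution.

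The argument of \cite{jmot} produces, in passing, uniform bounds for $\eta$ in $L^p$ and $H^\sigma$, and with them decay in the norms between $L^2$ and $H^\sigma$. These are not part of the two theorems, and we have not reproved them. As in \cite{jmot}, the critical case $\gamma=1$ is not covered: the absorption of the nonlinear term in Proposition \ref{prop:sync} relies on $1+2/p<\gamma$.

\end{document}
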